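# Doubling and precompactness of the boundary under a Neumann–Dynkin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary of a compact Riemannian manifold satisfying a Neumann–Dynkin condition is uniformly doubling for its own Riemannian distance and measure, and satisfies a relative Faber–Krahn inequality. Under a diameter bound on the manifolds, their boundaries therefore form a Gromov–Hausdorff precompact family. We assume no lower volume bound, no upper bound on the second fundamental form, and no bound on the intrinsic curvature of the boundary. The results appear to be new even for non-negative Ricci curvature and convex boundary. The threshold $1/(n-2)$ in the condition is optimal, and the Poincaré inequality may fail on the boundary.

## 1. Introduction

A large part of comparison geometry survives when the negative part of the Ricci curvature is controlled only through its heat potential; see Rose [Ro], Carron [Ca], and Carron, Mondello and Tewodrose [CMT]. Bormann and Tewodrose [BT] extended this theory to manifolds with boundary.

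Let $(M^n,g)$, $n\ge3$, be compact and connected, with non-empty boundary $\Sigma$. Write $\mu$ and $\sigma$ for the Riemannian measures of $M$ and $\Sigma$, and $p^N$ for the Neumann heat kernel. Let $\mathrm{Ric}_-$ and $\mathrm{I\!I}_-$ be the negative parts of the lowest eigenvalues of the Ricci tensor and of the second fundamental form.

**Definition** ([BT]). For $T>0$ and $\gamma\in[0,1/(n-2))$, the manifold satisfies the *Neumann–Dynkin condition* if
$$k_T(\mathfrak m):=\sup_{x\in M}\int_0^T\!\!\int_M p^N(t,x,y)\,d\mathfrak m(y)\,dt\le\gamma,\qquad \mathfrak m:=\mathrm{Ric}_-\,\mu+\mathrm{I\!I}_-\,\sigma. \tag{ND}$$

It is shown in [BT] that (ND) implies doubling, a Poincaré inequality and precompactness for $M$, and the study of the resulting limit spaces is proposed there. A first question is what becomes of the boundary in such a limit.

The difficulty is already present when $\mathrm{Ric}\ge0$ and $\Sigma$ is convex. The Gauss equation transfers a lower bound on the sectional curvature to $\Sigma$, but it does not transfer a lower Ricci bound. So the Bishop–Gromov inequality is unavailable on $\Sigma$. We show that doubling holds nevertheless.

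Let $d$ be the length distance of $M$ and $d_\Sigma$ that of $\Sigma$, the latter being infinite between components. Denote their open balls by $B_r(x)$ and $B_r^\Sigma(x)$, so that $B^\Sigma_r(x)\subset B_r(x)$.

**Theorem 1.1 (Doubling of the boundary).** *Assume (ND). There is $C=C(n,\gamma)$ such that, for all $x\in\Sigma$ and $r\in(0,\sqrt T]$,*
$$\sigma(B_{2r}(x))\le C\,\sigma(B_r^\Sigma(x)).$$
*In particular, $(\Sigma,d_\Sigma,\sigma)$ is doubling up to scale $\sqrt T$.*

In fact we determine the volume of boundary balls up to a constant. Set $\rho:=d(\cdot,\Sigma)$, and define the *thickness* of $M$ in a ball by
$$w(x,r):=\exp\Big(\frac1{\mu(B_r(x))}\int_{B_r(x)}\log\rho\;d\mu\Big).$$
When $M$ collapses, $w(x,r)/r$ can be arbitrarily small.

**Theorem 1.2 (Volume and Faber–Krahn inequality).** *Assume (ND). There are $C,\alpha>0$, depending only on $n$ and $\gamma$, such that the following holds for all $x\in\Sigma$ and $r\in(0,\sqrt T]$.*

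1. *We have*
$$C^{-1}\frac{\mu(B_r(x))}{w(x,r)}\le\sigma(B^\Sigma_r(x))\le\sigma(B_r(x))\le C\frac{\mu(B_r(x))}{w(x,r)}.$$
2. *If $f$ is Lipschitz on $\Sigma$ and vanishes outside an open set $\Omega\subset\Sigma\cap B_r(x)$, then*
$$\int_\Sigma f^2d\sigma\le C\Big(\frac{\sigma(\Omega)}{\sigma(B_r(x))}\Big)^{\alpha}\int_\Sigma\big(r^2|df|^2+f^2\big)\,d\sigma .$$

**Theorem 1.3 (Precompactness).** *Consider the manifolds satisfying (ND) with $\operatorname{diam}M\le D$.*

1. *Their boundaries have at most $C'$ components, each of intrinsic diameter at most $C'D$, where $C'=C'(n,\gamma,D/\sqrt T)$. If $D\le\sqrt T$, then $C'$ depends only on $n$ and $\gamma$.*
2. *The boundaries, with distance $\min(d_\Sigma,(C'+1)D)$ and normalized measure, are precompact in the measured Gromov–Hausdorff topology.*
3. *If $M_i\to X$ and $\Sigma_i\to Y$, a subsequence of the inclusions converges to a $1$-Lipschitz map $\iota:Y\to X$. This map is at most $C(n,\gamma)$-to-one and preserves the Hausdorff dimension of every subset.*

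If $\mathrm{Ric}\ge-K$ and $\Sigma$ is convex, then $k_T(\mathfrak m)\le KT$. Hence *Gromov's precompactness theorem holds for the convex boundaries of manifolds with Ricci curvature bounded below and bounded diameter*. If $K=0$, the boundary is doubling at all scales with a dimensional constant, and each component has intrinsic diameter at most $C(n)\operatorname{diam}M$.

Section 6 shows that these statements are close to optimal. Theorems 1.1 and 1.3 fail for every $\gamma>1/(n-2)$. They also fail if (ND) is replaced by $\mathrm{Ric}>0$ and $|\mathrm{I\!I}|\le\varepsilon$. Finally, in dimension $n\ge4$, the Poincaré inequality of [BT] does not pass to the boundary.

Earlier compactness theorems which control the boundary use stronger hypotheses. Kodani [Ko], Anderson, Katsuda, Kurylev, Lassas and Taylor [AKKLT], Wong [Wo], and Huang and Yamaguchi [HY] bound the extrinsic curvature of $\Sigma$ from both sides. In those works a lower curvature bound is also imposed on, or inherited by, $\Sigma$. De Philippis and Gigli [DG] asked about the intrinsic geometry of boundaries under a lower Ricci bound alone. The closest result we know is due to Bruè, Naber and Semola [BNS]. They prove Ahlfors regularity of the boundary measure for non-collapsed limits of manifolds with convex boundary. Their estimates concern ambient balls, with constants depending on a lower volume bound.

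Our main tool is a Reilly inequality twisted by the gauge function of [CMT, BT]. We use it three times:

- on a Neumann problem, to show that $\log\rho$ has bounded mean oscillation;
- on the potential of $\sigma$, to bound boundary volumes from above;
- along the Steklov semigroup, to build a square function that maps $H^1(\Sigma)$ into $H^1(M)$, which gives the Faber–Krahn inequality.

Several ingredients come from earlier work. Reilly's formula [Re] was applied to the spectrum of a hypersurface by Choi and Wang [CW], and later by Xia [Xi] and by Kolesnikov and Milman [KM]. The Riccati argument of Lemma 3.2 is that of Wylie and Yeroshkin [WY], used for boundaries by Sakurai [Sa]; see [ALS] for related spectral results. The control of logarithms of distances by an $L^2$ Hessian bound is inspired by Crippa and De Lellis [CD] and by Colding and Naber [CN]. The $L^p$ estimate of the square function follows Stein [St]. The results of [BT] were extended in another direction, to tamed spaces, in [BRRT]. We treat only compact manifolds, but the constants in Theorems 1.1 and 1.2 do not depend on the diameter.

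## 2. Preliminaries

The Laplacians $\Delta$ and $\Delta_\Sigma$ are non-negative, and $\nu$ is the outward unit normal. We set $\mathrm{I\!I}(X,Y)=\langle\nabla_X\nu,Y\rangle$, $H=\operatorname{tr}\mathrm{I\!I}$ and $m:=n-1$. For a ball $B$, let $u_B$ be the $\mu$-average of $u$ over $B$, and put $\|u\|_{p,B}:=((|u|^p)_B)^{1/p}$.

Condition (ND) is scale invariant and persists when $T$ decreases or $\gamma$ increases. **In Sections 2–5 we therefore assume $T=1$ and $\gamma>0$.** The letters $c,C$ denote positive constants depending only on $n$, $\gamma$ and, where one appears, a fixed radius $R$.

### 2.1. Analysis on $M$

By [BT, Theorem 4.1 and Proposition 5.1], $(M,d,\mu)$ is doubling and satisfies a Poincaré inequality on balls of radius at most $R$, for every $R$. We use three standard consequences [HK, SC, Stu].

First, for $r\le1$ and $s\ge r$,
$$\mu(B_s(y))\le Ce^{Cs/r}\mu(B_r(y)).\tag{2.1}$$
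Second, there is $q=q(n,\gamma)>2$ such that, for every ball $B$ of radius $r\le R$,
$$\|u-u_B\|_{q,B}\le Cr\|du\|_{2,B}.\tag{2.2}$$
Third, for $t\le 1$,
$$p^N(t,y,z)\le C\mu(B_{\sqrt t}(y))^{-1}e^{-d(y,z)^2/Ct}.$$
Together with (2.1) and the semigroup law, this gives for each $\kappa>0$ a constant $C_\kappa=C(n,\gamma,\kappa)$ such that
$$\int_Mp^N(t,y,z)e^{\kappa d(y,z)}d\mu(z)\le C_\kappa^{1+t}\qquad\text{for all }t>0.\tag{2.3}$$

### 2.2. The gauge function

Set $\lambda:=\frac12(n-2+1/\gamma)$, so that $\lambda>n-2$ and $\lambda\gamma<1$. We need a smooth version of the function constructed in [CMT, BT].

**Lemma 2.1.** *There is $h\in C^\infty(M)$ such that*
$$0\le h\le C,\qquad \Delta h\ge \mathrm{Ric}_-+\lambda|dh|^2-C,\qquad \partial_\nu h\ge\mathrm{I\!I}_-.\tag{2.4}$$

*Proof.* Since $M$ is compact, $k_1(\mu)$ and $k_1(\sigma)$ are finite. So we can choose smooth functions $V\ge\mathrm{Ric}_-$ and $U\ge\mathrm{I\!I}_-$ such that $\mathfrak m':=V\mu+U\sigma$ satisfies $\lambda k_1(\mathfrak m')\le(1+\lambda\gamma)/2$. Consider the positive operator
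$$\mathcal Ku:=\lambda\int_0^\infty e^{-\beta t}\int_Mp^N(t,\cdot,z)u(z)\,d\mathfrak m'(z)\,dt$$
on bounded Borel functions. By the semigroup law, its norm is at most $\lambda k_1(\mathfrak m')/(1-e^{-\beta})$. This is at most $1-c$ for a suitable $\beta=\beta(n,\gamma)$.

The function $\varphi:=\sum_{j\ge0}\mathcal K^j1$ then satisfies $1\le\varphi\le C$, and it is a weak solution of
$$(\Delta+\beta)(\varphi-1)=\lambda V\varphi,\qquad\partial_\nu\varphi=\lambda U\varphi.$$
It is smooth by elliptic regularity. Take $h:=\lambda^{-1}\log\varphi$. ∎

## 3. Reilly inequality and comparison near the boundary

For $F\in C^2(M)$, put
$$Q(F):=|\nabla dF|^2+|dh|^2|dF|^2.$$

**Lemma 3.1.** *Let $F\in C^\infty(M)$, $f:=F|_\Sigma$ and $\phi:=e^{-h}\partial_\nu F$. For every Lipschitz function $\zeta$ on $M$,*
$$\begin{aligned}c\int_M\zeta^2Q(F)\,d\mu\le{}& C\int_M\big[\zeta^2(\Delta F)^2+(\zeta^2+|d\zeta|^2)|dF|^2\big]d\mu\\&+\int_\Sigma e^{-h}\big\langle2\zeta^2d\phi+\phi\,d(\zeta^2),df\big\rangle\,d\sigma.\end{aligned}$$
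*The inequality also holds, without the boundary term, for $F\in H^2(M)$ with $\partial_\nu F=0$.*

*Proof.* Let $A:=\nabla dF$, with trace-free part $A^0=A+\frac{\Delta F}{n}g$. Define the vector fields
$$Y:=\nabla_{\nabla F}\nabla F+(\Delta F)\nabla F,\qquad Z:=e^{-2h}\big(Y-m|dF|^2\nabla h\big).$$
Bochner's formula reads $\operatorname{div}Y=|A|^2-(\Delta F)^2+\mathrm{Ric}(\nabla F,\nabla F)$. Hence
$$e^{2h}\operatorname{div}Z=|A|^2-(\Delta F)^2+\mathrm{Ric}(\nabla F,\nabla F)-2nA^0(\nabla F,\nabla h)+m|dF|^2(\Delta h+2|dh|^2).$$
Since $A^0$ is trace-free, its operator norm is at most $\sqrt{m/n}\,|A^0|$. With $t:=|dF||dh|$, the bounds (2.4) give
$$e^{2h}\operatorname{div}Z\ge|A^0|^2-2\sqrt{nm}\,|A^0|\,t+m(\lambda+2)t^2-(\Delta F)^2-C|dF|^2.$$
The quadratic form in $(|A^0|,t)$ is positive definite precisely because $\lambda>n-2$. Therefore
$$\operatorname{div}Z\ge c\,Q(F)-C\big((\Delta F)^2+|dF|^2\big).$$

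Write $F_\nu:=\partial_\nu F$. The boundary computation in Reilly's formula gives
$$\langle Y,\nu\rangle=\langle df,dF_\nu\rangle+F_\nu\Delta_\Sigma f-\mathrm{I\!I}(\nabla f,\nabla f)-HF_\nu^2.$$
The last two terms add up to at most $m\,\mathrm{I\!I}_-|dF|^2\le m|dF|^2\partial_\nu h$. So
$$\langle Z,\nu\rangle\le e^{-2h}\big(\langle df,dF_\nu\rangle+F_\nu\Delta_\Sigma f\big).$$
Multiply by $\zeta^2$, integrate the last term by parts on $\Sigma$, and substitute $F_\nu=e^h\phi$. The terms containing $dh$ cancel, and we obtain the boundary integral of the statement.

Now apply the divergence theorem to $\zeta^2Z$. Since $|Z|\le CQ(F)^{1/2}|dF|$, the term $\langle d(\zeta^2),Z\rangle$ is absorbed by Young's inequality. The last assertion follows by expansion in Neumann eigenfunctions. ∎

We next introduce
$$\tilde g:=e^{2mh}g,\qquad\tilde\mu:=e^{2mh}\mu.$$
The exponent is $m$ times that of the time change in [BT]. This choice makes the boundary mean convex in the weighted sense.

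Let $\tilde\rho$ be the $\tilde g$-distance to $\Sigma$, so that $\rho\le\tilde\rho\le C\rho$. Off a null set, $M$ is parametrized by $\tilde g$-normal coordinates $(s,z)$. Here $z\in\Sigma$, and $s=\tilde\rho$ runs from $0$ to the cut distance of $z$. Define the average along normal geodesics
$$\mathcal Au(s,z):=\frac1s\int_0^su(s',z)\,ds'.$$
Let $\mathcal P\phi$ denote the harmonic extension to $M$ of a function $\phi$ on $\Sigma$.

**Lemma 3.2.**

1. *For $F\in C^2(M)$, at the point $(s,z)$ we have*
$$|\langle dF,d\tilde\rho\rangle|\le C|\partial_\nu F(z)|+Cs\,\mathcal A\big(Q(F)^{1/2}\big).$$
2. *For $u\in L^2(M)$, we have $\int_{\{\tilde\rho<R\}}(\mathcal Au)^2d\mu\le C\int_Mu^2d\mu$.*
3. *For bounded Borel $\phi\ge0$ and $t\le R$, we have $\int_{\{\tilde\rho<t\}}\mathcal P\phi\,d\mu\le Ct\int_\Sigma\phi\,d\sigma$.*

*Proof.* We have $\langle dF,d\tilde\rho\rangle=e^{2mh}\partial_sF$ and $|\partial_s^2F|=|\tilde\nabla dF(\partial_s,\partial_s)|\le CQ(F)^{1/2}$. This gives (1).

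Write $\tilde\mu=J(s,z)\,ds\,d\sigma(z)$, so that $J(0,z)=e^{mh(z)}$. We claim that
$$y:=\partial_s\log J\le b\tag{3.1}$$
for some $b=b(n,\gamma)>0$.

Put $k:=mh$ and $\psi:=(n-2)k$, so that $\tilde\mu=e^{-\psi}\mathrm{vol}_{\tilde g}$. The conformal transformation rules give
$$\widetilde{\mathrm{Ric}}+\tilde\nabla d\psi=\mathrm{Ric}+(\Delta k)g-(n-2)\,dk\otimes dk.$$
By (2.4), $\Delta k\ge\mathrm{Ric}_-+\frac{n-2}{m}|dk|^2-C$. Denoting $s$-derivatives by primes, we get
$$\widetilde{\mathrm{Ric}}(\partial_s,\partial_s)+\psi''\ge-\psi'^2/m-C.$$
The Riccati inequality for the level sets of $\tilde\rho$ becomes
$$y'\le-\frac{(y+\psi')^2}{m}+\frac{\psi'^2}m+C=-\frac{y^2+2y\psi'}m+C.$$
Thus $\eta:=e^{2\psi/m}y$ satisfies $\eta'\le-c\eta^2+C$. Moreover $y(0)=-e^{-k}(H+m\,\partial_\nu h)\le0$. This proves (3.1).

It follows that $J(s,z)\le CJ(s',z)$ for $s'\le s\le R$. Hardy's inequality, applied to $|u|\sqrt J$ on each normal geodesic, gives (2).

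For (3), it suffices to treat smooth $\phi$. Let $U:=\mathcal P\phi$. Define $\Psi$ by $\Psi(0)=0$, by $\Psi'(s)=\int_s^te^{b(\tau-s)}d\tau$ for $s\le t$, and by $\Psi'=0$ for $s>t$. Then $\Psi''+b\Psi'=-1$ on $(0,t)$. Since $\Psi(\tilde\rho)$ vanishes on $\Sigma$,
$$0=\int_M\langle d\Psi(\tilde\rho),dU\rangle\,d\mu=\iint\Psi'\,\partial_sU\,J\,ds\,d\sigma .$$
Integrate by parts in $s$. The term at the cut distance is non-negative, so (3.1) gives
$$0\ge\int_{\{\tilde\rho<t\}}U\,d\tilde\mu-\Psi'(0)\int_\Sigma\phi\,e^{mh}d\sigma.$$
Since $\Psi'(0)\le te^{bt}$, this proves (3). ∎

## 4. Thickness and boundary volume

### 4.1. Oscillation of the distance to the boundary

**Proposition 4.1.** *Every ball $B$ of radius at most $R$ satisfies $\|\log\rho-(\log\rho)_B\|_{2,B}\le C$.*

*Proof.* After rescaling small balls, we may assume $B=B_r(y)$ with $1\le r\le R$. The claim is clear if $\rho(y)\ge2r$. Otherwise $\tilde\rho<R'$ on $B$, for some $R'=R'(n,\gamma,R)$.

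By (2.1), we can fix $a=a(n,\gamma)\ge1$ such that $\xi:=e^{-a\,d(y,\cdot)}$ satisfies $\int_M\xi^2d\mu\le C\mu(B)$. For small $\varepsilon>0$, set
$$\ell:=\log\max\big(\varepsilon,\min(\tilde\rho,R')\big).$$
Let $v\in C^2(M)$ solve
$$\Delta v+4a^2v=\ell,\qquad\partial_\nu v=0,$$
and put $I:=\int_M\xi^2\big((\Delta v)^2+|dv|^2\big)d\mu$. Integration by parts gives
$$\int_M\xi^2\langle d\ell,dv\rangle\,d\mu\ge\int_M\xi^2\big((\Delta v)^2-2a|\Delta v||dv|+4a^2|dv|^2\big)d\mu\ge\frac I2.$$

The differential $d\ell$ vanishes outside $\{\tilde\rho<R'\}$. On that set, $\xi$ varies by a bounded factor along each normal geodesic. Since $\partial_\nu v=0$, Lemma 3.2(1) gives there
$$\xi\,|\langle d\ell,dv\rangle|\le C\mathcal A\big(\xi\,Q(v)^{1/2}\big).$$
By Lemma 3.2(2), and then Lemma 3.1 with $\zeta=\xi$,
$$I\le C\mu(B)^{1/2}\Big(\int_M\xi^2Q(v)\,d\mu\Big)^{1/2}\le C\mu(B)^{1/2}I^{1/2}.$$
Hence $I\le C\mu(B)$.

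Since $\ell=\Delta v+4a^2v$, the Poincaré inequality for $v$ yields $\|\ell-\ell_B\|_{2,B}\le C$. Let $\varepsilon\to0$, and recall that $|\log\tilde\rho-\log\rho|\le C$. ∎

Write $w(y):=w(y,1)$. Comparing averages along chains of balls gives
$$|\log w(y)-\log w(y')|\le C\big(1+d(y,y')\big).\tag{4.1}$$
The John–Nirenberg lemma for doubling measures [BB, Chapter 3] gives, for $\delta\in(0,1]$,
$$\mu\Big(B_3(y)\cap\big\{\rho\le\delta w(y)\ \text{ or }\ \rho\ge\delta^{-1}w(y)\big\}\Big)\le C\delta^{c}\mu(B_1(y)).\tag{4.2}$$

### 4.2. The upper volume bound

Set $\bar w:=\min(w,1)$. This function also satisfies (4.1), and it equals $w$ on $\Sigma$.

**Proposition 4.2.** *For every $y\in M$, we have $\sigma(B_1(y))\le C\mu(B_1(y))/\bar w(y)$.*

*Proof.* We must bound the finite quantity
$$S:=\sup_{y\in M}\frac{\bar w(y)\,\sigma(B_1(y))}{\mu(B_1(y))}.$$
Let $a=a(n,\gamma)\geq1$ be fixed in Step 1. Let $F>0$ be the smooth solution of $\Delta F+a^2F=0$ with $\partial_\nu F=e^h$. For every $u\in H^1(M)$,
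$$\int_\Sigma u\,e^hd\sigma=\int_M\big(\langle dF,du\rangle+a^2Fu\big)d\mu.\tag{4.3}$$

**Step 1.** We show that, for every $y$,
$$\bar w(y)\,\|F\|_{1,B_1(y)}\le CS.\tag{4.4}$$
Let $u$ be the Neumann solution of $(\Delta+a^2)u=\mathbf 1_{B_1(y)}$. Given $\kappa$, (2.3) shows that $0\le u\le C(n,\gamma,\kappa)e^{-\kappa d(y,\cdot)}$ as soon as $a^2\ge1+\log C_\kappa$.

Cover $M$ by unit balls $B_1(y_j)$ with bounded overlap. By (4.3) and (4.1),
$$\int_{B_1(y)}F\,d\mu=\int_\Sigma u\,e^hd\sigma\le\frac{C(n,\gamma,\kappa)\,S}{\bar w(y)}\sum_je^{(C-\kappa)d(y,y_j)}\mu(B_1(y_j)).$$
By (2.1), the sum is at most $C\mu(B_1(y))$ for a suitable $\kappa=\kappa(n,\gamma)$. This fixes $a$ and proves (4.4).

**Step 2.** Set
$$N:=\sup_{y\in M}\bar w(y)\big(\|F\|_{2,B_1(y)}+\|dF\|_{2,B_1(y)}\big)<\infty.$$
We show that, for every $y$,
$$\big\|(Q(F)+|dF|^2+F^2)^{1/2}\big\|_{2,B_3(y)}\le CN/\bar w(y).\tag{4.5}$$
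Let $\zeta:M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_3(y)$ and to $0$ outside $B_4(y)$. Apply Lemma 3.1 with $\zeta^2$ in place of $\zeta$. Here $\phi=1$, so the boundary term is at most $4\int_\Sigma\zeta^3|dF|\,d\sigma$.

By (4.3) with $u=\zeta^3|dF|$,
$$\int_\Sigma\zeta^3|dF|\,d\sigma\le\int_M\big(\zeta^3|dF||\nabla dF|+3\zeta^2|dF|^2+a^2\zeta^3F|dF|\big)d\mu.$$
After absorbing the Hessian term, we obtain
$$\int_{B_3(y)}Q(F)\,d\mu\le C\int_{B_4(y)}(F^2+|dF|^2)\,d\mu.$$
Covering $B_4(y)$ by unit balls and using (4.1) gives (4.5).

**Step 3.** We show that $N\le CS$. Fix $y$, and abbreviate $\|\cdot\|_{p,B_1(y)}$ to $\|\cdot\|_p$. By (4.5) and (2.2),
$$\|F\|_q+\|dF\|_q\le CN/\bar w(y).$$
Taking $u=\zeta^2/F$ in (4.3), whose left side is then non-negative, gives $\|d\log F\|_2\le C$. Hence $\|dF\|_1\le C\|F\|_2$.

Let $\theta\in(0,1)$ be the exponent for which $\|\cdot\|_2\le\|\cdot\|_1^\theta\|\cdot\|_q^{1-\theta}$. Using (4.4), we get successively
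$$\bar w(y)\|F\|_2\le C(S/N)^\theta N,\qquad\bar w(y)\|dF\|_2\le C(S/N)^{\theta^2}N.$$
Taking the supremum over $y$ shows that $S/N\ge c$.

**Step 4.** Fix $y$ and $\delta\in(0,1)$. Put $\tau:=\delta\bar w(y)$ and $E:=B_2(y)\cap\{\tilde\rho<\tau\}$. By (4.2), $\mu(E)\le C\delta^c\mu(B_1(y))$.

Let $\chi$ be a $1$-Lipschitz cut-off function, equal to $1$ on $B_1(y)$ and to $0$ outside $B_2(y)$. Take $u=\chi\,(1-\tilde\rho/\tau)_+$ in (4.3). The normal geodesics from $\Sigma$ to points of $E$ stay in $B_3(y)$. So Lemma 3.2(1) gives
$$\sigma(B_1(y))\le C\int_E\Big(\frac1\tau+\mathcal A\big(\mathbf 1_{B_3(y)}Q(F)^{1/2}\big)+|dF|+F\Big)d\mu.$$
By the Cauchy–Schwarz inequality, Lemma 3.2(2) and (4.5),
$$\sigma(B_1(y))\le C\big(\delta^{-1}+\delta^{c/2}N\big)\frac{\mu(B_1(y))}{\bar w(y)}.$$
With Step 3, this yields $S\le C\delta^{-1}+C\delta^{c/2}S$. Choosing $\delta=\delta(n,\gamma)$ small finishes the proof. ∎

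## 5. Faber–Krahn inequality via the Steklov semigroup

In this section, $\|\cdot\|_p$ denotes the $L^p$ norm on $\Sigma$ for the measure $\sigma_h:=e^h\sigma$, which is comparable to $\sigma$.

Given $f$ on $\Sigma$, let $F$ solve $\Delta F+F=0$ with $F|_\Sigma=f$. Set
$$\Lambda f:=e^{-h}\partial_\nu F.$$
This Dirichlet-to-Neumann operator is elliptic of order one, positive definite, and self-adjoint on $L^2(\sigma_h)$. Its quadratic form is
$$\mathcal E(f)=\int_M(|dF|^2+F^2)\,d\mu,$$
the least $H^1$ energy of an extension of $f$. Truncation decreases this form, so $e^{-t\Lambda}$ is a symmetric sub-Markovian semigroup. Stein's maximal theorem [St, Chapter III] therefore gives
$$\Big\|\sup_{t>0}|e^{-t\Lambda}f|\Big\|_p\le C_p\|f\|_p\qquad(1<p<\infty),\tag{5.1}$$
where $C_p$ depends only on $p$.

**Lemma 5.1.** *Let $x\in\Sigma$ and let $\Omega\subset\Sigma\cap B_1(x)$ be open. Let $f\in C_c^\infty(\Omega)$ satisfy $f\ge0$ and $\|f\|_2=1$. Then there is a Lipschitz function $G\ge0$ on $M$ such that:*

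1. *$\int_MG^2d\mu=1$ and $\int_{B_3(x)}G^2d\mu\ge\frac12$;*
2. *$\int_M|dG|^2d\mu\le C(1+\|df\|_2^2)$;*
3. *$\int_{B_3(x)\cap\{\rho<\tau\}}G^{3/2}d\mu\le C(\tau\,\sigma(\Omega))^{1/4}$ for every $\tau>0$.*

*Proof.* Let $f_t:=e^{-t\Lambda}f$, and let $F_t$ be its extension as above. These functions are smooth and decay exponentially in every $C^k$ norm as $t\to\infty$. They are positive for $t>0$, by the maximum principle and Hopf's lemma. Define
$$G^2:=2\int_0^\infty\big(|dF_t|^2+F_t^2\big)dt.$$
We use repeatedly that, for Lipschitz $u$,
$$\int_\Sigma u\,\partial_tf_t\,d\sigma_h=-\int_M\big(\langle dF_t,du\rangle+F_tu\big)d\mu.\tag{5.2}$$

*Proof of (1).* Taking $u=F_t$ and integrating in time gives $\int_M G^2d\mu=1$. Next take $u=\xi F_t$ with $\xi:=e^{d(x,\cdot)}$. Since $|d\xi|\le\xi$,
$$\frac d{dt}\int_\Sigma\xi f_t^2\,d\sigma_h\le-\int_M\xi\big(|dF_t|^2+F_t^2\big)d\mu.$$
Hence $\int_M\xi G^2d\mu\le2e$. The integral of $G^2$ outside $B_3(x)$ is therefore at most $2e^{-2}<\frac12$.

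*Proof of (2).* Apply Lemma 3.1 to $F_t$ with $\zeta=1$. Here $\phi=\Lambda f_t=-\partial_tf_t$, so the boundary term is a time derivative:
$$c\int_M|\nabla dF_t|^2d\mu\le C\mathcal E(f_t)-\frac d{dt}\int_\Sigma e^{-h}|df_t|^2d\sigma.$$
Integrate in time. Then (2) follows from Kato's inequality, which gives
$$|dG|^2\le2\int_0^\infty\big(|\nabla dF_t|^2+|dF_t|^2\big)dt.$$

*Proof of (3).* Let $p:=3/2$, and define
$$W:=\int_0^\infty F_t^{p-2}\big(|dF_t|^2+F_t^2\big)dt,\qquad F^*:=\sup_{t>0}F_t,\qquad f^*:=\sup_{t>0}f_t.$$
Taking $u=F_t^{p-1}$ in (5.2) gives $\int_MW\,d\mu\le C\|f\|_p^p$.

Each $F_t$ is subharmonic, so $F^*\le\mathcal Pf^*$. By Jensen's inequality, $(F^*)^p\le\mathcal P\big((f^*)^p\big)$. On $E:=B_3(x)\cap\{\rho<\tau\}$ we have $\tilde\rho<C\min(\tau,3)$. So Lemma 3.2(3) and (5.1) give
$$\int_E(F^*)^pd\mu\le C\tau\|f\|_p^p.$$
Since $G^2\le2(F^*)^{2-p}W$, Hölder's inequality yields
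$$\int_EG^pd\mu\le C\Big(\int_E(F^*)^pd\mu\Big)^{1/4}\Big(\int_MW\,d\mu\Big)^{3/4}\le C\tau^{1/4}\|f\|_p^p.$$
Finally, $\|f\|_p^p\le C\sigma(\Omega)^{1/4}$. ∎

**Proposition 5.2.** *There is $\alpha=\alpha(n,\gamma)>0$ with the following property. If $x\in\Sigma$, and $f$ is Lipschitz on $\Sigma$ and vanishes outside an open set $\Omega\subset\Sigma\cap B_1(x)$, then*
$$\int_\Sigma f^2d\sigma\le C\Big(\frac{w(x)\,\sigma(\Omega)}{\mu(B_1(x))}\Big)^\alpha\int_\Sigma\big(|df|^2+f^2\big)d\sigma.$$

*Proof.* Replacing $f$ by $|f|$ and approximating, we may assume that $f$ is as in Lemma 5.1. Put
$$B:=B_3(x),\qquad\vartheta:=\frac{w(x)\,\sigma(\Omega)}{\mu(B)},\qquad u:=\mu(B)^{1/2}G.$$
There is nothing to prove if $\vartheta\ge1$. Otherwise take $\tau:=w(x)\vartheta^{-1/2}$.

Lemma 5.1(3) bounds the integral of $G^{3/2}$ over $B\cap\{\rho<\tau\}$ by $C(\mu(B)\vartheta^{1/2})^{1/4}$. By Hölder's inequality and (4.2), its integral over $B\cap\{\rho\ge\tau\}$ is at most $C(\mu(B)\vartheta^{c})^{1/4}$. Combining these bounds with Lemma 5.1(1), (2) and with (2.2), we obtain
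$$\|u\|_{3/2,B}\le C\vartheta^{c},\qquad\|u\|_{2,B}^2\ge\tfrac12,\qquad\|u\|_{q,B}^2\le C(1+\|df\|_2^2).$$
Interpolating $L^2$ between $L^{3/2}$ and $L^q$ gives $1\le C\vartheta^\alpha(1+\|df\|_2^2)$, which is the claim. ∎

## 6. Doubling, precompactness and limit spaces

*Proof of Theorems 1.1 and 1.2.* By scaling, we may take $r=T=1$. Put $\mathcal V:=\mu(B_1(x))/w(x)$. Proposition 4.2, (4.1) and a covering of $B_2(x)$ by unit balls give
$$\sigma(B_2(x))\le C\mathcal V.$$
Together with Proposition 5.2, this proves Theorem 1.2(2). It remains to show that $\sigma(B_1^\Sigma(x))\ge c\mathcal V$.

We use the usual iteration, as in [Gr]. Set $a_j:=\sigma(B^\Sigma_{2^{-j}}(x))/\mathcal V$. Proposition 5.2, applied to $f=(2^{-j}-d_\Sigma(x,\cdot))_+$, gives
$$a_{j+1}\le C_14^ja_j^{1+\alpha},\qquad C_1=C_1(n,\gamma).$$
Let $b:=\max(4^{1/\alpha},2^n)$. If $C_1a_0^\alpha\le1/b$, then $a_j\le a_0b^{-j}$ for all $j$ by induction. This is impossible, because $\Sigma$ is smooth and so $2^{j(n-1)}a_j$ has a positive limit. Hence $a_0\ge(C_1b)^{-1/\alpha}$. ∎

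*Proof of Theorem 1.3.* Let $x\in\Sigma$ and $r\le\sqrt T$. Suppose that $z_1,\dots,z_k\in\Sigma\cap B_r(x)$ have mutual $d_\Sigma$-distances at least $2r$. The balls $B^\Sigma_r(z_j)$ are disjoint and contained in $B_{2r}(x)$. Two applications of Theorem 1.1 give
$$\sigma(B_{2r}(x))\le C\sigma(B_r(x))\le C\sigma(B_{2r}(z_j))\le C^2\sigma(B^\Sigma_r(z_j)).$$
Hence $k\le C^2$. In particular, $\Sigma\cap B_r(x)$ is covered by $C^2$ intrinsic balls of radius $2r$.

Since $M$ is doubling, $\Sigma$ is covered by a number of ambient $r$-balls, centred on $\Sigma$, that is bounded in terms of $n$, $\gamma$ and $D/r$. It is therefore covered by a similarly bounded number of intrinsic balls of radius $2r$. The choice $r=\min(D,\sqrt T)$ gives (1). Letting $r$ vary and applying Gromov's compactness criterion gives (2).

The inclusions are $1$-Lipschitz, so they subconverge to a $1$-Lipschitz map $\iota$. The bound $k\le C^2$ passes to the limit. Thus the preimage of any set of diameter less than $r\le\sqrt T$ is covered by $C^2$ closed balls of radius $2r$. This bounds the cardinality of the fibres. It also gives
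$$\mathcal H^s(\iota(E))\le\mathcal H^s(E)\le4^sC^2\,\mathcal H^s(\iota(E))$$
for every $E\subset Y$ and every $s>0$. ∎

**Example 6.1 (The threshold is optimal).** Fix points $x_1,\dots,x_k$ in a flat torus, and remove the open balls of radius $\varepsilon$ around them. Then $\mathrm{Ric}_-=0$ and $\mathrm{I\!I}_-=1/\varepsilon$. With fixed, disjointly supported cut-off functions $\chi_j$ equal to $1$ near $x_j$, set
$$u:=\frac1{n-2}\sum_j\chi_j\Big(\frac{\varepsilon}{|x-x_j|}\Big)^{n-2}.$$
Then $0\le u\le1/(n-2)$, $\partial_\nu u=\mathrm{I\!I}_-$ and $\Delta u=O(\varepsilon^{n-2})$. Writing $P_t$ for the Neumann semigroup, Green's formula gives
$$\int_0^T\!\!\int_Mp^N(t,\cdot,z)\,d\mathfrak m(z)\,dt=u-P_Tu-\int_0^TP_t\Delta u\,dt\le\frac1{n-2}+O(\varepsilon^{n-2}).$$
So for any $\gamma>1/(n-2)$, any $T$ and any $k$, we have $k_T(\mathfrak m)\le\gamma$ once $\varepsilon$ is small. The boundary has $k$ isometric components, which may be placed as close together as we like. Theorems 1.1 and 1.3 therefore fail.

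**Example 6.2 (Almost convexity is not enough).** Let $(S,g_S)$ be any closed connected manifold of dimension $n-1$. Equip $[-\varepsilon,\varepsilon]\times S$ with the metric $g=dt^2+\cos^2(at)g_S$. Then
$$\mathrm{Ric}(\partial_t,\partial_t)=(n-1)a^2,\qquad\mathrm{Ric}|_{TS}=\mathrm{Ric}_{g_S}+a^2\big(1-(n-2)\tan^2(at)\big)g,$$
the mixed terms vanish, and $\mathrm{I\!I}=-a\tan(a\varepsilon)g$. Take $a$ large and then $\varepsilon$ small. We get $\mathrm{Ric}>0$, with $|\mathrm{I\!I}|$ as small as we wish. Yet each boundary component is homothetic to the arbitrary manifold $S$.

**Example 6.3 (The Poincaré inequality may fail).** Let $n\ge4$, and let $\chi$ be a cut-off function equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. For $s\ge\varepsilon$ and $\theta\in\mathbb R/2\pi\mathbb Z$, consider
$$g=\frac{ds^2}{V}+s^2g_{\mathbb S^{n-2}}+\Big(\frac{2\varepsilon}{n-3}\Big)^2V\,d\theta^2,\qquad V:=1-\chi(s)\Big(\frac\varepsilon s\Big)^{n-3}.$$
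For $s\le1$, this is the smooth, Ricci-flat Riemannian Schwarzschild metric. For $s\ge2$, it is a flat product, which we close up inside the product of a fixed flat torus $\mathbb T^{n-1}$ with a circle. In between, the curvature is $O(\varepsilon^{n-3})$.

The half $M:=\{0\le\theta\le\pi\}$ has totally geodesic boundary and bounded diameter, and $k_T(\mathfrak m)\to0$ as $\varepsilon\to0$. Its boundary consists of two tori joined by a neck of radius $\varepsilon$. A function passing from $-1$ to $1$ across the neck has energy $O(\varepsilon^{n-3})$. So $\Sigma$ is connected, but its spectral gap tends to $0$. In the limit, the map $\iota$ is two-to-one away from one point.

## 7. Heat kernel and eigenvalues of the boundary

Let $p^\Sigma$ be the heat kernel of $\Sigma$, and let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\Delta_\Sigma$.

**Corollary 7.1.** *Assume (ND). There are $C,\beta>0$, depending only on $n$ and $\gamma$, such that for all $x,y\in\Sigma$ and $t\le T$,*
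$$p^\Sigma(t,x,y)\le\frac C{\sigma(B^\Sigma_{\sqrt t}(x))}\exp\Big(-\frac{d_\Sigma(x,y)^2}{Ct}\Big).$$
*If moreover $D:=\operatorname{diam}M\le\sqrt T$, then $\lambda_k\ge C^{-1}D^{-2}k^{1/\beta}$ for all $k\ge C$.*

*Proof.* Theorems 1.1 and 1.2(2) give doubling and a relative Faber–Krahn inequality on the intrinsic balls of radius at most $\sqrt T$. These two properties imply the Gaussian upper bound [Gr; SC, Chapter 5].

Iterating Theorem 1.1 gives $\sigma(\Sigma)\le C(D^2/t)^\beta\sigma(B^\Sigma_{\sqrt t}(x))$ for $t\le D^2$. Hence
$$(k+1)e^{-t\lambda_k}\le\int_\Sigma p^\Sigma(t,x,x)\,d\sigma(x)\le C(D^2/t)^\beta.$$
Taking $t=\min(D^2,1/\lambda_k)$ yields $k+1\le C\max(1,D^2\lambda_k)^\beta$. ∎

By Example 6.3, the restriction $k\ge C$ cannot be removed when $n\ge4$, even for connected boundaries.
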